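# A short proof that Manhattan clusterings are good Euclidean clusterings after a random rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravin and Jia proved the following for a random coordinate system in dimension $d=\Omega(\log k)$. With high probability, every $\beta$-approximate $L_1$ $k$-clustering whose centers are coordinate-wise medians is an $O(\beta)$-approximation for the sum of Euclidean distances. Their proof rests on their earlier theorem on the approximation ratio of the coordinate-wise median and on concentration of measure on the sphere. We give a proof from first principles, in three short lemmas, that uses neither result and has better constants. One further lemma gives their converse theorem, from $L_2$ to $L_1$, without coresets.

## 1. Introduction

### Setting

Fix points $x_1,\dots,x_n\in\mathbb R^d$ with $d\ge2$, an integer $k\ge1$, and $\beta\ge1$. Write $|v|$ for the Euclidean norm. For a rotation $R\in \mathrm{SO}(d)$, put
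$$N(v)=\frac{\|Rv\|_1}{\sqrt d},\qquad\text{so that}\qquad N(v)\le |v|\le\sqrt d\,N(v).$$
This is the Manhattan norm in the rotated coordinates. The scaling does not affect approximation ratios. A random rotation is always Haar distributed.

The cost of a set of centers in a given norm is the sum of the distances from the $x_i$ to their nearest centers. Let $\mathrm{OPT}_2$ and $\mathrm{OPT}_N$ be the least costs of $k$ centers in the two norms. Then
$$\mathrm{OPT}_N\le \mathrm{OPT}_2\le\sqrt d\,\mathrm{OPT}_N .$$

A *median clustering* is a partition of $\{1,\dots,n\}$ into at most $k$ clusters, with a coordinate-wise median $m_A$ for each cluster $A$. That is, in each rotated coordinate, at least half of the points of $A$ are $\ge m_A$ and at least half are $\le m_A$. The clustering is *$\beta$-approximate* if
$$\sum_A\sum_{i\in A}N(x_i-m_A)\le\beta\,\mathrm{OPT}_N .$$
Its *Euclidean cost* is $\sum_A\sum_{i\in A}|x_i-m_A|$. Reassigning points to their Euclidean-nearest centers can only lower this cost, so our bounds also hold after reassignment.

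Fix an optimal Euclidean set of centers $C$, independently of $R$. Let $c_i\in C$ be a center nearest to $x_i$, and put $r_i=|x_i-c_i|$. Thus $\sum_i r_i=\mathrm{OPT}_2$.

The *distortion* $\rho(S)$ of a finite set $S\subset\mathbb R^d$ is the least $t\ge1$ such that $|u-v|\le t\,N(u-v)$ for all $u,v\in S$. It depends on $R$ and is at most $\sqrt d$.

### Results

**Theorem 1 (from $L_1$ to $L_2$).**

**(a)** *For every $R$, every $\beta$-approximate median clustering has Euclidean cost at most*
$$\sqrt2\,\bigl(1+2(1+\beta)\rho(C)\bigr)\,\mathrm{OPT}_2 .$$

**(b)** *If $d\ge10\ln k$, then with probability at least $1-e^{-d/5}$ over $R$, all $\beta$-approximate median clusterings have Euclidean cost at most $9\sqrt2\,\beta\,\mathrm{OPT}_2$.*

**(c)** *For all $d$ and $k$, a $\beta$-approximate median clustering chosen as a function of $R$ has expected Euclidean cost at most $10\beta\min\{\sqrt d,k^{2/d}\}\,\mathrm{OPT}_2$.*

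**Theorem 2 (from $L_2$ to $L_1$).** *Consider $k$ centers of Euclidean cost at most $\beta\,\mathrm{OPT}_2$, which may depend on $R$.*

**(a)** *If $d\ge\max\{20,\,10\ln k\}$, then with probability at least $1-e^{-d/5}$ their approximation ratio in the norm $N$ is at most $16\beta$.*

**(b)** *For all $d$ and $k$, the expectation of this ratio is at most $160\beta\min\{\sqrt d,k^{2/d}\}$.*

For $k\ge3$, both expected ratios are $O\bigl(\beta\sqrt{\log k/\log\log k}\bigr)$ in every dimension. Indeed, either $d\le 8\ln k/\ln\ln k$, or $k^{2/d}\le(\ln k)^{1/4}$.

### Previous work

The best previous results, and the only proofs we know of, are due to Gravin and Jia [1]. Let $\alpha=\sqrt{6\sqrt3-8}\approx1.547$.

- Their main result [1, Theorem 1 and Corollary 2] is Theorem 1(a,b) with $\alpha$ in place of $\sqrt2$. The constants in their dimension threshold and failure probability are unspecified. Their Corollary 3 is part (c) with an unspecified constant.
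- Their Proposition 5 and Corollary 6 are Theorem 2 with $32e/3\approx29$ in place of $16$, and with the other constants unspecified.
- They also prove lower bounds of $\Omega(\min\{\sqrt d,k^{1/d}\})$ in both directions. We do not revisit these.

Their proof of the main result starts from the one-center theorem of [2]: the coordinate-wise median is an $\alpha$-approximation for the sum of Euclidean distances. That theorem has a proof of several pages, which classifies the local optima of a nonconvex program and then solves a relaxation. They next project each cluster onto $C$ and compare the optimal one-center costs of the projected clusters in the two norms. Finally they control $\rho(C)$ by concentration of measure and an estimate of the mean of the $\ell_1$ norm on the sphere. The expectation bound needs a separate small-ball estimate. The converse direction also uses the coreset theorem of Bansal et al. [3].

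### What is new

The contribution is the proof. It invokes none of the results just listed.

1. **The one-center theorem is not needed.** It is enough to compare the cost of the median with the average distance between two points of the cluster. This takes a few lines (Lemma 1) and loses only a factor $\sqrt2$.
2. **No projected instance or auxiliary optimum is needed.** A single inequality for pairs of data points replaces them (Lemma 2).
3. **Concentration of measure is not needed.** One moment bound gives both the probability and the expectation statements (Lemma 3).
4. **The converse needs no coreset.** A leave-one-out argument suffices (Lemma 4).

We keep from [1] the idea of controlling only the distortion of $C$, or of a sample drawn independently of $R$. Averaging over pairs is standard, and [1] applies it to the projected clusters. Lemma 3 is a form of the classical volume-ratio bound for the $\ell_1$ ball, which is used in Szarek's proof of Kashin's theorem (see [4, Lecture 4]); we include a direct proof. Lemma 4 combines two known devices: sampling points in proportion to their cost [5, 6] and leave-one-out symmetry [7].

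## 2. Proof of Theorem 1

**Lemma 1.** *If $m$ is a coordinate-wise median of a cluster $A$ of size $s$, then*
$$\sum_{i\in A}|x_i-m|\le\frac{\sqrt2}{s}\sum_{i,j\in A}|x_i-x_j| .$$

*Proof.* Use the rotated coordinates with origin $m$. Let $X,Y$ be independent uniformly random points of the cluster. We must show that $\mathbb E|X|\le\sqrt2\,\mathbb E|X-Y|$.

Let $D$ be the set of coordinates $\ell$ with $X_\ell Y_\ell\le0$. Obtain $X_D,Y_D$ from $X,Y$ by setting all other coordinates to zero. For $\ell\in D$ we have $(X_\ell-Y_\ell)^2\ge X_\ell^2+Y_\ell^2$. Hence
$$|X-Y|\ge\sqrt{|X_D|^2+|Y_D|^2}\ge\frac{|X_D|+|Y_D|}{\sqrt2}.$$
Because $0$ is a median, given $X$, each $\ell$ lies in $D$ with some probability $p_\ell\ge\frac12$. By Jensen's inequality,
$$\mathbb E_Y|X_D|\ge|\mathbb E_Y X_D|=|(p_\ell X_\ell)_\ell|\ge\tfrac12|X| .$$
So $\mathbb E|X_D|\ge\frac12\mathbb E|X|$, and $\mathbb E|Y_D|=\mathbb E|X_D|$ by symmetry. Take expectations in the bound on $|X-Y|$. ∎

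**Lemma 2.** *Let $\rho=\rho(C)$. For all $i,j$,*
$$|x_i-x_j|\le\rho\,N(x_i-x_j)+(\rho+\tfrac12)(r_i+r_j).$$

*Proof.* Let $f(v)=|v|-\rho N(v)$, and use the rotated coordinates. Off the coordinate hyperplanes,
$$\nabla f(v)=\frac v{|v|}-\rho\,\frac{\operatorname{sign}(v)}{\sqrt d}.$$
The two fractions are unit vectors with nonnegative inner product. Since $\rho\ge1$, this gives $|\nabla f|\le\sqrt{1+\rho^2}\le\rho+\frac12$. By integration along segments and continuity, $f$ is $(\rho+\frac12)$-Lipschitz on $\mathbb R^d$.

Now $f(c_i-c_j)\le0$ by the definition of $\rho$, and $x_i-x_j$ is within Euclidean distance $r_i+r_j$ of $c_i-c_j$. Hence $f(x_i-x_j)\le(\rho+\frac12)(r_i+r_j)$. ∎

(The triangle inequality alone gives Lemma 2 with $\rho+1$ in place of $\rho+\frac12$. The gradient serves only to improve the constant.)

**Lemma 3.** *If $S$ is a fixed nonempty set of at most $s$ points, then $\mathbb E_R\,\rho(S)^d\le s^2(4/3)^d$.*

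*Proof.* For fixed $v\ne0$, the vector $\theta=Rv/|v|$ is uniform on the unit sphere. We have
$$\mathbb E\Bigl(\frac{|v|}{N(v)}\Bigr)^{d}
=\mathbb E\Bigl(\frac{\sqrt d}{\|\theta\|_1}\Bigr)^{d}
=\frac{\int_{\mathbb R^d}e^{-\|y\|_1}\,dy}{\int_{\mathbb R^d}e^{-\sqrt d\,|y|}\,dy}
\le\frac{2^d}{\int_{\mathbb R^d}e^{-(d+|y|^2)/2}\,dy}
=\Bigl(\frac{2e}{\pi}\Bigr)^{d/2}\le\Bigl(\frac43\Bigr)^d .$$
The second equality is integration in polar coordinates, using $\int_0^\infty e^{-ar}r^{d-1}dr=(d-1)!\,a^{-d}$. The inequality after it uses $\sqrt d\,|y|\le(d+|y|^2)/2$.

If $S$ is a single point, then $\rho(S)=1$. Otherwise $\rho(S)^d$ is at most the sum of $(|v|/N(v))^d$ over the fewer than $s^2$ nonzero differences $v$ of points of $S$. ∎

**Proof of Theorem 1.** (a) Write $\rho=\rho(C)$. For $i$ in cluster $A$, put
$$w_i=\rho\,N(x_i-m_A)+(\rho+\tfrac12)\,r_i .$$
By Lemma 2 and the triangle inequality for $N$, we have $|x_i-x_j|\le w_i+w_j$ for all $i,j\in A$. Lemma 1, summed over the clusters, bounds the Euclidean cost by
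$$2\sqrt2\sum_{i=1}^n w_i\le2\sqrt2\,\Bigl(\rho\beta\,\mathrm{OPT}_N+(\rho+\tfrac12)\,\mathrm{OPT}_2\Bigr)\le\sqrt2\,\bigl(1+2(1+\beta)\rho\bigr)\,\mathrm{OPT}_2 .$$

(b) By Lemma 3 and Markov's inequality,
$$\Pr[\rho>2]\le k^2(2/3)^d\le e^{d/5}e^{-2d/5}=e^{-d/5}.$$
When $\rho\le2$, the factor in (a) is at most $\sqrt2(5+4\beta)\le9\sqrt2\,\beta$.

(c) The factor in (a) is at most $5\sqrt2\,\beta\rho$. We always have $\rho\le\sqrt d$. Lemma 3 and Jensen's inequality give $\mathbb E\rho\le\frac43k^{2/d}$. Finally, $5\sqrt2\cdot\frac43<10$. ∎

This completes the proof of the main theorem.

## 3. Proof of Theorem 2

If $\mathrm{OPT}_2=0$, the given centers have cost zero in both norms. So assume $\mathrm{OPT}_2>0$.

Draw data points $z_1,\dots,z_M$ independently, choosing index $i$ with probability $r_i/\mathrm{OPT}_2$. Let $Z=\{z_1,\dots,z_M\}$. The distribution of $Z$ does not depend on $R$.

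**Lemma 4.** *Fix $R$ and $t>0$. Let $q=\Pr_Z[\rho(C\cup Z)>t]$ and $\varepsilon=q+k/M$. Then*
$$\mathrm{OPT}_2\le2t\,\mathrm{OPT}_N+(1+2t)\,\varepsilon\,\mathrm{OPT}_2 .$$

*Proof.* We may assume $\varepsilon<1$. Let $B$ be an optimal set of $k$ centers for $N$, and let $S=C\cup\{z_1,\dots,z_{M-1}\}$. Call a point $u$ *bad* if

1. $\rho(S\cup\{u\})>t$, or
2. for some $b\in B$, we have $N(u-b)<N(y-b)$ for all $y\in S$.

Call it *good* otherwise.

The point $z_M$ satisfies the first condition with probability $q$. For each $b\in B$, at most one of the $M$ samples is strictly $N$-closer to $b$ than all the others. By symmetry, $z_M$ therefore satisfies the second condition with probability at most $k/M$. So we can fix $z_1,\dots,z_{M-1}$ such that $z_M$ is bad with conditional probability at most $\varepsilon$. This means that
$$\sum_{i:\ x_i\text{ bad}}r_i\le\varepsilon\,\mathrm{OPT}_2 .$$
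Since $\varepsilon<1$, some point is good, and so $\rho(S)\le t$. It follows that every point of $S$ is good. In particular, every $c_i$ is good.

Move each $b\in B$ to an $N$-nearest point $b'\in S$. For every good $u$,
$$|u-b'|\le t\,N(u-b')\le t\bigl(N(u-b)+N(b'-b)\bigr)\le2t\,N(u-b).$$
If $x_i$ is good, use this with $u=x_i$. If $x_i$ is bad, use it with $u=c_i$ to get
$$|x_i-b'|\le r_i+2t\,N(c_i-b)\le2t\,N(x_i-b)+(1+2t)\,r_i .$$
In both cases take $b$ to be the center $N$-nearest to $x_i$, and sum over $i$. The centers $b'$ number at most $k$, so their Euclidean cost is at least $\mathrm{OPT}_2$. ∎

**Proof of Theorem 2.** Let $W=\mathrm{OPT}_2/\mathrm{OPT}_N$, so that $W\le\sqrt d$. Since $N(v)\le|v|$, the given centers have approximation ratio at most $\beta W$ in the norm $N$. It remains to bound $W$.

Take $M=4kd$. For fixed $R$, apply Lemma 4 with $t=W/4$. Since $1+2t\le1+\sqrt d/2\le d$, it gives
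$$1\le\frac12+d\Bigl(q+\frac1{4d}\Bigr),\qquad\text{that is,}\qquad q\ge\frac1{4d}.$$
Hence $(W/4)^d\le4d\;\mathbb E_Z\,\rho(C\cup Z)^d$ by Markov's inequality.

Now average over $R$, exchange the two expectations, and apply Lemma 3 to $C\cup Z$, which has at most $5kd$ points. This gives
$$\mathbb E\,W^d\le4^d\cdot4d\cdot(5kd)^2(4/3)^d=100\,d^3k^2\,(16/3)^d .$$

(a) For $d\ge20$ we have $100d^3\le2^d$. So Markov's inequality gives $\Pr[W>16]\le k^2(2/3)^d\le e^{-d/5}$.

(b) For $d\ge2$ we have $100d^3\le30^d$. So Jensen's inequality gives $\mathbb EW\le160\,k^{2/d}$. Together with $W\le\sqrt d$, this proves the claim. ∎
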